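# Short proofs of two theorems on primitive operator roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcoux, Radjavi, Troscheit and Zhang proved that if $A$ is compact and the primitive square roots $J_2(A)$ and $J_2(B)$ are similar, then $A$ and $B$ are similar. We give a half-page proof that exhibits the similarity. If $(P\ \ Q)$ is the first row of a similarity between the roots, then $P+tQ$ is a similarity between $A$ and $B$ for every small $t\neq0$. We also give a short proof of their other main theorem, which provides a continuum of mutually singular measures and of inequivalent cyclic unitaries $U\simeq J_n(U)$. Both theorems are obtained for all $n\ge2$.

## 1. Introduction

All spaces are complex and all operators are bounded. We write $\sim$ for similarity, $\simeq$ for unitary equivalence, and $\asymp$ for mutual absolute continuity of measures. For an operator $A$ on $H$ and $n\ge2$, define $J_n(A)$ on $H^n$ by

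$$J_n(A)(h_1,\dots,h_n)=(h_2,\dots,h_n,Ah_1).$$

Thus $J_n(A)^n=A\oplus\dots\oplus A$ and $J_2(A)=\begin{pmatrix}0&I\\A&0\end{pmatrix}$.

### Previous results

Kaplansky's second test problem, in its version for similarity, asks whether $A\oplus A\sim B\oplus B$ implies $A\sim B$. In a paper motivated by this problem, Marcoux, Radjavi, Troscheit and Zhang [MRTZ] proved two main results.

The first [MRTZ, Theorem 4.10] says that, on a separable Hilbert space, $J_2(A)\sim J_2(B)$ implies $A\sim B$ when $A$ is compact. Its proof uses the Calkin algebra, stability of the Fredholm index, triangular and Riesz decompositions of $A$ and $B$, Rosenblum's theorem, a count of algebraic multiplicities, and the Jordan form.

The second [MRTZ, Theorems 3.14 and 3.23] is Theorem B below for $n\ge3$. Its proof builds measures from sets of forbidden words by two successive weak limits. It takes five lemmas and uses the Kantorovich–Rubinstein metric, the Portmanteau theorem, the Borel–Cantelli lemma and an outer-measure comparison.

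Aouichaoui [A, Theorems 1.1 and 1.2] has since shown that the first result fails without compactness, and that it fails for compact operators if one assumes only $A\oplus A\sim B\oplus B$. Extending work of Jiang, Ma, Shi and Zhang, he also proved that direct sums can be cancelled in homogeneous finite type I von Neumann algebras. I know of no proofs of the two results of [MRTZ] other than the original ones.

### Statements

**Theorem A.** *Let $A,B$ be operators on a Hilbert or Banach space, with $A$ compact. Suppose that $R$ is invertible and $RJ_2(A)=J_2(B)R$. Let $(P\ \ Q)$ be the first row of $R$. Then*

$$(P+tQ)A=B(P+tQ)\qquad(t\in\mathbb C),$$

*and $P+tQ$ is invertible for all sufficiently small $t\ne0$. In particular, $A\sim B$.*

**Theorem B.** *Let $n\ge2$. There are non-atomic Borel probability measures $\mu_\alpha$, $0<\alpha<1$, each with support $[0,1]$, such that:*

1. *$\mu_\alpha(E+j/n)=\mu_\alpha(E)$ for all Borel sets $E\subseteq[0,1/n]$ and all $1\le j\le n-1$;*
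2. *$\mu_\alpha|_{[0,1/n]}\asymp f_*\mu_\alpha$, where $f(x)=x/n$;*
3. *$\mu_\alpha$ and $\mu_\beta$ are mutually singular when $\alpha\ne\beta$.*

*Moreover, on a separable infinite-dimensional Hilbert space there is a continuum of cyclic unitaries $U$ with non-atomic spectral measure and $U\simeq J_n(U)$, no two of which are unitarily equivalent.*

### What is new

The main contribution is the proofs. Theorem A follows from one identity and one eigenvector argument, without decomposing the space or the operators. For Theorem B, independent biased digits replace the forbidden-word construction. No result of [MRTZ] is assumed.

The statements also go beyond those of [MRTZ]. Theorem A gives an explicit similarity and holds on Banach spaces, and Theorem B includes $n=2$. Section 4, which is not needed for either theorem, extends Theorem A to roots of every order.

## 2. Proof of Theorem A

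We use two textbook facts about a compact operator $K$ on a Banach space [R, Chapter 4].

**(F1)** If $G$ is invertible, then $\ker(G-K)$ is finite-dimensional, and $G-K$ is invertible if this kernel is zero. This is the Fredholm alternative for $G^{-1}K$.

**(F2)** For each $\varepsilon>0$, the operator $K$ has only finitely many eigenvalues of modulus at least $\varepsilon$.

*Proof.* Let $(P'\ \ Q')$ be the first row of $R^{-1}$. Squaring $RJ_2(A)R^{-1}=J_2(B)$ gives $R(A\oplus A)R^{-1}=B\oplus B$. Hence $B$ is compact, and

$$PA=BP,\qquad QA=BQ,\qquad Q'B=AQ'.$$

So $(P+tQ)A=B(P+tQ)$, and $C:=Q'Q$ commutes with $A$.

The first row of the equation $J_2(B)R=RJ_2(A)$ says that the second row of $R$ is $(QA\ \ P)$. The first row of $R^{-1}R=I$ therefore reads

$$P'P+CA=I,\qquad P'Q+Q'P=0.$$

Consequently,

$$(P'+tQ')(P+tQ)=I+t^2C-AC. \tag{1}$$

By (F2), there is $\delta\in(0,1)$ such that the compact operator $AC$ has no eigenvalue $\lambda$ with $0<|\lambda-1|<\delta$. Let $t\ne0$ satisfy $|t|^2\|C\|<\delta$. We claim that the operator in (1) is invertible.

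Suppose not. Since $I+t^2C$ is invertible, (F1) shows that the kernel of the operator in (1) is nonzero and finite-dimensional. This kernel is invariant under $C$, so it contains a vector $x\ne0$ with $Cx=cx$ for some $c\in\mathbb C$. Then

$$ACx=(1+t^2c)x.$$

If $c=0$, this says $0=x$, which is false. Thus $0<|t^2c|<\delta$, contrary to the choice of $\delta$. This proves the claim.

Hence $P+tQ$ has a left inverse for all small $t\neq0$. Exchanging $(A,R)$ with $(B,R^{-1})$ shows that $(P+tQ)(P'+tQ')$ is also invertible for all small $t\ne0$. So $P+tQ$ has a right inverse as well. $\blacksquare$

**Remarks.** The form of the second row of $R$ was observed in [MRTZ, Lemma 4.9]. It says that $R=(P\oplus P)+(Q\oplus Q)J_2(A)$, and our proof replaces the square root $J_2(A)$ by a scalar $t$. This imitates the classical proof that real matrices similar over $\mathbb C$ are similar over $\mathbb R$, in which $P+iQ$ is replaced by $P+tQ$.

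The value $t=0$ must be excluded. For example, let $A=B=Q$ be a rank-one projection and let $P=I-Q$. Then $R=\begin{pmatrix}P&Q\\Q&P\end{pmatrix}$ commutes with $J_2(A)$ and $R^2=I$, but $P$ is not invertible.

## 3. Proof of Theorem B

We use Bernoulli measures. Their mutual singularity is classical (see [K] for general product measures), and they have been used in a similar way to distinguish representations of Cuntz algebras [DJ].

### The measures

Fix $0<\alpha<1$. Put $p_0=\alpha$ and $p_1=\dots=p_{n-1}=(1-\alpha)/(n-1)$. Let $d_1,d_2,\dots$ be independent random digits, each equal to $j$ with probability $p_j$. Let $\nu=\nu_\alpha$ be the distribution of $\sum_{k\ge1}d_kn^{-k}$.

Each point has at most two base-$n$ expansions, and each infinite digit sequence has probability zero, so $\nu$ is non-atomic. Each finite initial string of digits has positive probability, so $\nu$ has support $[0,1]$.

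Let $f_j(x)=(x+j)/n$, so that $f_0=f$. Conditioning on the first digit gives $\nu=\sum_{j=0}^{n-1}p_j\,(f_j)_*\nu$. Define $\mu=\mu_\alpha$ by making the first digit uniform:

$$\mu=\frac1n\sum_{j=0}^{n-1}(f_j)_*\nu. \tag{2}$$

Since every $p_j$ is positive, $\mu\asymp\nu$. Thus $\mu$ is a non-atomic probability measure with support $[0,1]$.

The measure $(f_j)_*\nu$ is concentrated on the open interval $(j/n,(j+1)/n)$. Hence, for every Borel set $E\subseteq[0,1/n]$,

$$\mu(E+j/n)=\tfrac1n\,\nu(nE)\qquad(0\le j\le n-1).$$

This proves property 1. Taking $j=0$ gives $\mu|_{[0,1/n]}=\frac1n f_*\nu\asymp f_*\mu$, which is property 2.

By the strong law of large numbers, $\nu_\alpha$ is concentrated on the Borel set of irrationals in whose base-$n$ expansion the digit $0$ has limiting frequency $\alpha$. The same is then true of $\mu_\alpha$. These sets are disjoint for different $\alpha$, which proves property 3.

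### The unitaries

The endpoints of $[0,1]$ are null, so we may regard all these measures as measures on the unit circle, via $x\mapsto e^{2\pi ix}$. Let $U_\alpha$ be multiplication by $z$ on the separable infinite-dimensional space $L^2(\nu_\alpha)$. Its spectral measure has the same null sets as $\nu_\alpha$. So this spectral measure is non-atomic, and no two of the $U_\alpha$ are unitarily equivalent.

*The relation $U_\alpha\simeq J_n(U_\alpha)$.* On the circle, (2) reads

$$\int g\,d\mu=\int\frac1n\sum_{z^n=w}g(z)\,d\nu(w).$$

For each $w$, the functions $1,z,\dots,z^{n-1}$ form an orthonormal basis for the functions on $\{z:z^n=w\}$, with normalized counting measure. Therefore

$$W(h_1,\dots,h_n)(z)=\sum_{k=1}^n z^{n-k}h_k(z^n)$$

defines a unitary $W:L^2(\nu)^n\to L^2(\mu)$. Its inverse sends $g$ to the functions $h_k(w)=\frac1n\sum_{z^n=w}z^{k-n}g(z)$. Directly from the definition,

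$$z\cdot W(h_1,\dots,h_n)=W(h_2,\dots,h_n,U_\alpha h_1).$$

So $J_n(U_\alpha)$ is unitarily equivalent to multiplication by $z$ on $L^2(\mu)$. Since $\mu\asymp\nu$, the unitary $g\mapsto(d\mu/d\nu)^{1/2}g$ carries the latter operator to $U_\alpha$.

*Cyclicity.* Let $\alpha\neq1/n$. Since $\nu_{1/n}$ is normalized Lebesgue measure, $\nu=\nu_\alpha$ is singular. The standard Helson–Lowdenslager argument now shows that the constant function $1$ is cyclic, as follows.

Let $M$ be the closed span of $\{z^k:k\ge0\}$ in $L^2(\nu)$. If $zM\ne M$, choose a unit vector $g\in M\ominus zM$. Then $\int z^k|g|^2\,d\nu=0$ for all $k\ge1$, and by conjugation for all $k\ne0$. So $|g|^2\nu$ is normalized Lebesgue measure, which contradicts the singularity of $\nu$. Hence $zM=M$. It follows that $M$ contains $z^k$ for every integer $k$, and so $M=L^2(\nu)$.

The operators $U_\alpha$ with $\alpha\ne1/n$ form the required continuum. $\blacksquare$

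## 4. Supplement: roots of every order

**Theorem C.** *Let $n\ge2$, and let $A,B$ be operators on a Banach space $H$, with $A$ compact. Suppose that $R$ is invertible and $RJ_n(A)=J_n(B)R$. Let $(R_0\ \cdots\ R_{n-1})$ be the first row of $R$, and put $X(t)=\sum_{k=0}^{n-1}t^kR_k$. Then $X(t)A=BX(t)$ for all $t$, and $X(t)$ is invertible for all sufficiently small $t\ne0$.*

*Proof.* Let $\pi_0,\dots,\pi_{n-1}:H^n\to H$ be the coordinate maps. As is usual for companion matrices, put $v_tx=(x,tx,\dots,t^{n-1}x)$. Then $X(t)=\pi_0Rv_t$. Put $Y(t)=\pi_0R^{-1}v_t$. Taking $n$th powers in $RJ_n(A)R^{-1}=J_n(B)$ shows that $B$ is compact, that $X(t)A=BX(t)$, and that $Y(t)B=AY(t)$. So $F(t):=Y(t)X(t)$ commutes with $A$.

For polynomials in $t$ with operator coefficients, write $\Phi\equiv\Psi$ if $\Phi(t)-\Psi(t)=D(t)(t^nI-A)$ for some such polynomial $D$. Multiplication on the left preserves this relation. Since

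$$J_n(A)v_tx-tv_tx=(0,\dots,0,Ax-t^nx),$$

induction gives $J_n(A)^kv_t\equiv t^kv_t$. For $0\le k<n$ we have $\pi_k=\pi_0J_n(B)^k$, and hence

$$\pi_kRv_t=\pi_0RJ_n(A)^kv_t\equiv t^kX(t).$$

In other words, $Rv_t\equiv v_tX(t)$. Multiplying on the left by $\pi_0R^{-1}$ gives an operator polynomial $C(t)$ such that

$$F(t)=I+C(t)(t^nI-A). \tag{3}$$

Choose $L\ge1$ with $\|C(t)\|\le L$ for $|t|\le1$. Suppose that $|t|^n\le1/(2L)$ and that $F(t)$ is not invertible. The operator $I+t^nC(t)$ is invertible and $C(t)A$ is compact, so $\ker F(t)$ is nonzero and finite-dimensional by (F1). This kernel is invariant under $A$, so it contains a vector $x\ne0$ with $Ax=\lambda x$. By (3),

$$x=(\lambda-t^n)C(t)x.$$

Thus $|\lambda-t^n|\ge1/L$, and so $|\lambda|\ge1/(2L)$.

By (F2), only finitely many eigenvalues $\lambda$ of $A$ satisfy this bound. For each of them, $E_\lambda=\ker(\lambda I-A)$ is finite-dimensional by (F1) and is invariant under every $F(s)$. Our $t$ is therefore a zero of one of the finitely many polynomials

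$$q_\lambda(s)=\det\bigl(F(s)|_{E_\lambda}\bigr).$$

None of these vanishes identically, because (3) gives $q_\lambda(s)=1$ when $s^n=\lambda$. Hence $Y(t)X(t)$ is invertible for all but finitely many $t$ in a disc about $0$. By symmetry, the same holds for $X(t)Y(t)$. So $X(t)$ is invertible for all sufficiently small $t\ne0$. $\blacksquare$

## References

[A] M. A. Aouichaoui, *Similarity cancellation and primitive operator roots*, arXiv:2611.01298 (2026).

[DJ] D. E. Dutkay and P. E. T. Jorgensen, *Monic representations of the Cuntz algebra and Markov measures*, arXiv:1401.2186 (2014).

[K] S. Kakutani, *On equivalence of infinite product measures*, Ann. of Math. (2) **49** (1948), 214–224.

[MRTZ] L. W. Marcoux, H. Radjavi, S. Troscheit and Y. Zhang, *Stability relations for Hilbert space operators and a problem of Kaplansky*, arXiv:2306.11202 (2023). Theorem numbers refer to the arXiv version.

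[R] W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
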